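\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\slo}{\underline{\sigma}}
\newcommand{\shi}{\overline{\sigma}}
\newcommand{\Ch}{\hat{C}}

\title{The Porosity of Arbitrary Noise Sequences\\ and Its Cost in States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a channel with noiseless feedback whose output at time $i$ is $z_i(x_i)$, where $z_1,z_2,\ldots$ is an individual sequence of maps between two finite alphabets. Misra and Weissman found its capacity under finite-state encoding and decoding when the maps are modulo additions, and called it porosity. Here the porosity $\sigma$ is determined for arbitrary maps. The finite-state capacity at bit-error rate $\epsilon$ is exactly $\sigma/(1-h(\epsilon))$, and one sequence of schemes approaches it for every noise sequence. For additive noise the cost in states is determined as well. At a rate $R<\sigma$ that withstands sparse changes in the noise, the smallest worst-case error frequency of an $S$-state scheme decays polynomially in $S$, with exponent $\sigma/R-1$. Finally, a combinatorial condition on the set of maps decides whether common randomness is needed. For additive noise it is not.
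\end{abstract}

\section{Introduction}

A channel whose noise is one fixed sequence poses no difficulty to a designer who knows that sequence and has unlimited memory. It becomes a real obstacle once both terminals must be finite-state machines. Misra and Weissman \cite{MW} showed that for additive noise modulo $q$ the best rate is then $\log q$ minus the Ziv--Lempel compressibility \cite{ZL} of the noise. They also showed that this rate, the \emph{porosity}, can be approached without knowing the noise. We strengthen their theorem in four respects.

\begin{itemize}
\item General channels. Each noise symbol may be any map from inputs to outputs. This covers erasures, stuck outputs, and arbitrary sequences of discrete memoryless channels. The converse of \cite{MW} recovers the noise from the input and output. That is now impossible, and an encoder that has run for a long time may hold knowledge of the channel that a newly started one cannot read off the feedback. A different argument is needed.
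\item All error rates. The tradeoff between rate and bit-error rate is found exactly.
\item The number of states. The achievability theorem of \cite{MW} does not say how performance improves with the size of the machine. We give upper bounds for all channels and matching lower bounds for additive ones.
\item Randomness. The schemes of \cite{MW} are randomized. We identify exactly the channels on which deterministic schemes suffice.
\end{itemize}

\section{Related Work}

Shayevitz and Feder \cite{SF09} used feedback to attain the first-order empirical capacity of an individual additive noise sequence. Lomnitz and Feder \cite{LF1} reached the Ziv--Lempel rate and showed that repeated block codes do no better. Misra and Weissman \cite{MW} extended that converse to all finite-state feedback schemes and made the universal schemes finite-state. Theirs is the closest result to ours, and we use their class of schemes.

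For non-additive channels, Eswaran et al.\ \cite{ESSG} attain the mutual information of the time-averaged channel under a fixed input distribution. Lomnitz and Feder \cite{LFavc} attain its capacity by learning the input distribution with exponential weights. In \cite{LF2} they compete with all feedback-free block codes on channels with fading memory. Applying \cite{LFavc} to blocks would be a natural route to our Theorem~\ref{thm:ach} alone. We give a different construction because we also need a sharp count of states. Recently Merhav \cite{Merhav} proved a fixed-rate converse for block finite-state decoders over a set of individual noise sequences, with achievability for symbol-wise invertible channels. His setting has no feedback.

Several of our tools are borrowed. The general converse uses the theorem of Feige, Koren and Tennenholtz \cite{FKT} on competing with stateful policies. The construction uses posterior matching \cite{Horstein,SF11} with the random shifts of \cite{LE,SF15}, and the idea in \cite{SF09} of telling the decoder which interval holds the message point. It also uses a confirmation phase in the manner of Yamamoto and Itoh \cite{YI}, and Ahlswede's elimination technique \cite{Ahl}. Drawing common randomness from feedback appears in \cite{AC}. Our condition for deterministic schemes is a relative of the overwritability of Kosut and Kliewer \cite{KK}.

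\section{Structure of Paper}

Sec.~\ref{sec:setup} gives the model, Sec.~\ref{sec:por} defines porosity, and Sec.~\ref{sec:results} states the theorems. The converses are proved in Sec.~\ref{sec:conv} and the achievability results in Sec.~\ref{sec:ach}. Sec.~\ref{sec:det} treats deterministic schemes, and Sec.~\ref{sec:sum} summarizes. Two lemmas are proved in the appendices.

\section{Problem Setup}\label{sec:setup}

Let $\X$ and $\Y$ be finite alphabets with at least two letters each. A \emph{channel} is a set $\Z$ of maps $\X\to\Y$. A noise sequence $z\in\Z^\infty$ produces outputs $y_i=z_i(x_i)$, and the encoder sees $y_i$ before choosing $x_{i+1}$. The \emph{additive} channel has $\X=\Y=\mathbb{Z}_q$ and consists of the $q$ translations. Logarithms are binary, $h$ is the binary entropy function, and $o(1)$ refers to $n\to\infty$.

Any sequence of stochastic matrices $W_i$ is covered by drawing the $z_i$ independently with $\Pr(z_i(x)=y)=W_i(y|x)$ and conditioning on $z$.

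\subsection{Finite-state Schemes}

A finite-state (FS) scheme with $S$ states has the following parts.
\begin{enumerate}
\item An encoder state and a decoder state, each with at most $S$ values.
\item A pointer $p_i$ into the binary message $M^\infty$, and a \emph{window} $M_{p_i}^{p_i+\ell-1}$ of fixed length $\ell$.
\item Finite-valued iid common randomness $\theta_i$. The scheme is \emph{deterministic} if $\theta_i$ is constant.
\item An input $x_i$, computed from the encoder state, the window and $\theta_i$.
\item A \emph{released} word of $L_i\ge0$ bits, computed from the decoder state, $\theta_i$ and $y_i$. It estimates the next $L_i$ message bits, and $p_{i+1}=p_i+L_i$.
\item State updates. Each terminal uses its own state, $\theta_i$ and $y_i$, and the encoder also uses the window.
\end{enumerate}
The message consists of independent fair bits unless stated otherwise.

\subsection{Performance Metrics}

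Let $R_n=\frac1n\sum_{i\le n}L_i$, and let $\epsilon_n$ be the fraction of these $nR_n$ bits that are wrong (zero if there are none). Following \cite{MW}, a scheme \emph{worst-case $p$-achieves} $(R,\epsilon)$ if $\liminf R_n\ge R$ and $\limsup\epsilon_n\le\epsilon$ with probability at least $p$. It \emph{best-case $p$-achieves} $(R,\epsilon)$ if, with probability at least $p$, both inequalities hold along some common subsequence. We omit $p$ when $p=1$.

Two further notions are used when counting states.

{\bf Risk.} A scheme has \emph{risk at most $\alpha$} if $\limsup R_n\epsilon_n\le\alpha$ almost surely for every $z\in\Z^\infty$. Thus risk counts wrong bits per channel use under the worst noise.

{\bf Sustained rate.} For $0<\eta<1$, a scheme \emph{$\eta$-sustains} $R$ on $z$ if $\liminf R_n\ge R$ almost surely for every noise sequence that differs from $z$ on a set of upper density at most $\eta$.

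Some tolerance $\eta$ is necessary. A scheme built for the all-zero noise can test the channel at rare random times and shut down forever at the first nonzero noise symbol. It has nearly full rate on that one sequence, and risk zero.

We repeatedly use the following law of large numbers (LLN). If $(\mathcal H_i)$ is a filtration, $t$ is fixed, and the $U_i$ are uniformly bounded and $\mathcal H_{i+t}$-measurable, then $\frac1n\sum_{i\le n}(U_i-\E[U_i|\mathcal H_i])\to0$ almost surely. This is the martingale strong law applied to each residue class modulo $t$.

\section{Notions of Porosity}\label{sec:por}

A \emph{strategy} of length $k$ chooses each of $x_1,\ldots,x_k$ as a function of the earlier outputs. Let $\A_k$ be the finite set of strategies, and let $z^k(a)\in\Y^k$ be the output of strategy $a$ under noise $z^k$. For a distribution $P$ on $\Z^k$ put
\[
C_k(P)=\frac1k\max_{Q} I\big(A;Z^k(A)\big),\qquad (A,Z^k)\sim Q\times P .
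\]
This is a normalized capacity of a channel that depends linearly on $P$. It is therefore convex and continuous in $P$, and at most $\log|\Y|$.

Let $\hat p^k[z^n]$ be the empirical distribution of the $n-k+1$ overlapping $k$-blocks of $z^n$, and write $\Ch_k(z^n)=C_k(\hat p^k[z^n])$. The worst-case and best-case \emph{porosities} are
\[
\slo(z)=\sup_k\liminf_{n\to\infty}\Ch_k(z^n),\qquad
\shi(z)=\sup_k\limsup_{n\to\infty}\Ch_k(z^n).
\]

\begin{lemma}\label{lem:por}
Both suprema are limits as $k\to\infty$. For the additive channel, $C_k(P)=\log q-H(P)/k$.
\end{lemma}

The proof is in Appendix~\ref{app:por}. For additive noise, then, $\slo$ and $\shi$ are the porosities of \cite{MW}.

\section{Statement of Results}\label{sec:results}

The first two theorems give the finite-state capacity of every noise sequence on every channel. Let $0\le\epsilon<1/2$.

\begin{theorem}\label{thm:conv}
If an FS scheme worst-case $p$-achieves $(R,\epsilon)$ on $z$ for some $p>0$, then
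\[
R\,(1-h(\epsilon))\le\slo(z).
\]
The same holds in the best case with $\shi$ in place of $\slo$.
\end{theorem}

\begin{theorem}\label{thm:ach}
There are FS schemes $\F^1,\F^2,\ldots$, depending only on $\X$, $\Y$ and $\epsilon$, with the following property. If $0<R\,(1-h(\epsilon))<\slo(z)$ and $\epsilon'>\epsilon$, then $\F^m$ worst-case achieves $(R,\epsilon')$ on $z$ for all large $m$. The same holds in the best case with $\shi$. Both statements also hold for every individual message.
\end{theorem}

For binary additive noise, \cite{MW} states the bound $R\le\sigma+h(\epsilon)$. Theorem~\ref{thm:conv} reads $R\le\sigma+Rh(\epsilon)$, which is stronger for $R<1$. For $R>1$ the factor $R$ is a necessary correction: on a noiseless binary channel with $h(\epsilon)=1/2$, every $R<2$ is achievable.

The next two theorems concern the number of states.

\begin{theorem}\label{thm:rel}
Let $0<R<\slo(z)$.
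\begin{enumerate}
\item[(a)] On any channel, for every $E<\slo(z)/R-1$ there is $\eta>0$ such that, for all large $S$, some $S$-state scheme $\eta$-sustains $R$ on $z$ with risk at most $S^{-E}$.
\item[(b)] On the additive channel, suppose a scheme with at most $S$ decoder states $\eta$-sustains $R$ on $z$ with risk at most $\alpha$, where $S\ge S_0$ and $\alpha>0$. Then
\[
\log\frac1\alpha\le\Big(\frac{\slo(z)}{R}-1\Big)\log S+c\log\frac{\log S}{\eta}.
\]
The constants $S_0$ and $c$ depend only on $q$ and on a positive lower bound for $R$.
\end{enumerate}
\end{theorem}

Thus $\slo(z)/R-1$ is the exact reliability exponent of an additive noise sequence, measured per bit of memory. Part (b) allows any finite number of encoder states and any window length. The schemes in (a) have $\ell\le\log S$.

\begin{theorem}\label{thm:states}
Fix $k$. Let $S_k(\delta,\alpha)$ be the least number of states of a scheme that has risk at most $\alpha$ and satisfies $R_n\ge\Ch_k(z^n)-\delta-o(1)$ almost surely for every $z$. For the additive channel there is a constant $c_0$ such that, for small $\delta$ and $0<\alpha\le\delta^{c_0}$,
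\[
\log S_k(\delta,\alpha)=\Theta\Big(\frac1\delta\log\frac1\alpha\Big).
\]
The upper bound holds for every channel. The constants depend only on $k$ and the alphabets.
\end{theorem}

For the last theorem, let $\Y_0$ be the set of values of the constant maps in $\Z$. Call $\Z$ \emph{forgeable} if it contains a nonconstant map $f$ with $f(\X)\subseteq\Y_0$.

\begin{theorem}\label{thm:det}
If $\Z$ is not forgeable, then Theorem~\ref{thm:ach} holds on $\Z^\infty$, for the random message, with deterministic schemes that depend only on $\Z$ and $\epsilon$. If $\Z$ is forgeable, there is $z\in\Z^\infty$ with $\slo(z)\ge1/3$ on which every deterministic FS scheme almost surely has $R_n\to0$ or $\limsup\epsilon_n\ge1/4$.
\end{theorem}

Additive channels and erasure channels are not forgeable. Neither is the binary channel consisting of the identity and the constant $0$. Adding the constant $1$ makes it forgeable.

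\section{Proof of Converse}\label{sec:conv}

\subsection{Definitions and Lemmas}

A \emph{machine} has a finite set $\Sigma$ of configurations and is driven by finite-valued iid variables $\xi_i$. Its channel input is a function of its configuration and $\xi_i$. Its next configuration and its real-valued \emph{reward} $r_i$ are functions of these and of $y_i$.

Every FS scheme can be run as a machine. The configuration consists of the two states and the window. The variable $\xi_i$ consists of $\theta_i$ and a fixed, sufficiently large number of fresh fair bits, the first $L_i$ of which are appended to the message. Bits beyond the window are independent of the past, so the law of the run is unchanged.

Let $G(s,\xi^k,z^k)$ be the total reward over $k$ steps from configuration $s$, and put $v_k(z^k)=\E\max_sG(s,\xi^k,z^k)$. Bound the reward of every $k$ consecutive steps by this maximum and apply the LLN. Almost surely,
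\begin{equation}\label{eq:v}
\frac1n\sum_{i\le n}r_i\le\frac1k\,\E_{\hat p^k[z^n]}\,v_k+o(1).
\end{equation}
The maximizing $s$ depends on the noise, so a strategy in $\A_k$ cannot simply start from it. The next lemma removes this difficulty. It is a form of the main result of \cite{FKT}, and Appendix~\ref{app:ghost} gives a short proof.

\begin{lemma}\label{lem:ghost}
Consider a game of $J$ epochs. In epoch $j$, a player in configuration $s\in\Sigma$ earns $u_j(s)\in[0,1]$ and moves to $\psi_j(s)$. The functions $u_j,\psi_j$ are fixed in advance and unknown. The player sees only its own earnings, and before any epoch it may jump to a uniformly random configuration. For every $\eta>0$ there are $J=J(|\Sigma|,\eta)$ and a player with finite-valued coins whose expected total is always at least that of the best jump-free trajectory, less $\eta J$.
\end{lemma}

\subsection{Converse Lemma}

The idea is that a machine which cannot profit from outputs that ignore its inputs can earn no faster than the channel carries information.

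\begin{lemma}\label{lem:conv}
Suppose there is $\kappa<\infty$ such that the total reward $G$ of a machine satisfies $\E\,2^{G}\le\kappa$, from every configuration and over every horizon, in one of these situations:
\begin{enumerate}
\item[(a)] the machine is fed an arbitrary fixed output string;
\item[(b)] the channel is additive, and the machine is fed iid uniform outputs.
\end{enumerate}
Then for every $\eta>0$ there is $k$ such that, for every $z$, almost surely
\[
\frac1n\sum_{i\le n}r_i\le\Ch_k(z^n)+\eta+o(1).
\]
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:v}, it suffices to find $k$ with $\E_Pv_k\le k(C_k(P)+\eta)$ for all $P$.

(a) Let $k=Jb$, and split the $k$ steps into $J$ epochs of length $b$. For fixed $(\xi^k,z^k)$ this is the game of Lemma~\ref{lem:ghost}, after an affine rescaling of rewards whose range is proportional to $b$. We can therefore choose $J$, independently of $b$, so that the player's expected reward is at least $\max_sG(s,\xi^k,z^k)-\eta k/2$.

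Let $\omega$ consist of $\xi^k$ and the player's coins. For fixed $\omega$ the player is a strategy in $\A_k$, and its total reward is a function $\Gamma(\omega,y^k)$. Draw $Z^k\sim P$ independently of $\omega$. Then
\[
\E\,\Gamma\ge\E_Pv_k-\eta k/2,\qquad I(\omega;Y^k)\le kC_k(P).
\]
For a fixed $y^k$, bound the exponential of each epoch's reward by its sum over all starting configurations. These $J$ sums depend on disjoint parts of $\xi^k$, so $\E\,2^{\Gamma(\omega,y^k)}\le(|\Sigma|\kappa)^J$. Jensen's inequality gives
\[
\E\,\Gamma-I(\omega;Y^k)=\E\log\frac{2^{\Gamma}\,p(Y^k)}{p(Y^k|\omega)}
\le\log\sum_{y^k}p(y^k)\,\E\,2^{\Gamma(\omega,y^k)}\le J\log(|\Sigma|\kappa).
\]
The right side is at most $\eta k/2$ once $b$ is large.

(b) Uniform noise produces iid uniform outputs independent of $\xi^k$. Hence $q^{-k}\sum_{z^k}2^{v_k(z^k)}\le|\Sigma|\kappa$. Jensen's inequality gives
\[
\E_Pv_k\le k\log q-H(P)+\log(|\Sigma|\kappa).
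\]
Apply Lemma~\ref{lem:por} and take $k$ large.
\end{IEEEproof}

\subsection{Proof of Converses}

\subsubsection*{Proof of Theorem~\ref{thm:conv}}
Fix $\beta\in(\epsilon,1/2)$. Define the \emph{$\beta$-reward} by paying $\log(2(1-\beta))$ for each correct released bit and $\log(2\beta)$ for each wrong one.

Given the outputs and the $\theta_i$, the released bits are fixed. All but the first $\ell$ of them are compared with fresh fair bits, and each such comparison contributes an independent factor of mean one to $2^G$. So Lemma~\ref{lem:conv}(a) applies with $\kappa=2^\ell$.

Whenever $\epsilon_n\le\beta$, the average reward is at least $R_n(1-h(\beta))$. Almost surely, at all such times,
\[
R_n(1-h(\beta))\le\Ch_k(z^n)+\eta+o(1).
\]
In the worst case take the limit inferior. In the best case take the limit superior along the achieving subsequence. Then let $\eta\downarrow0$ and $\beta\downarrow\epsilon$. \hfill\IEEEQED

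\subsubsection*{Proof of Theorem~\ref{thm:rel}(b)}
The decoder can hold back only about $\log S$ bits. To keep its risk low, it must test the channel each time it releases that many. We pay it a bonus for these tests and apply Lemma~\ref{lem:conv}(b). Put
\[
K=\lceil\log S+8\log\log S\rceil,\qquad \lambda=\log\frac{\eta}{\alpha K^9}.
\]
If $\lambda<0$ there is nothing to prove, so assume $\lambda\ge0$. Take $S_0$ large. Below, $c_1$ is an absolute constant that may grow from line to line.

{\bf Step 1: Jamming.}
At each time, independently with probability $\eta/K^2$, start a jam lasting $K^2$ steps. Form $\tilde z$ by adding an independent uniform symbol to $z$ at each jammed step, and run the scheme on $\tilde z$. Jammed steps have density at most $\eta$. By Fubini's theorem, almost surely
\[
\liminf R_n\ge R,\qquad \limsup R_n\epsilon_n\le\alpha.
\]
By the LLN, $\hat p^k[\tilde z^n]$ is asymptotically the convolution of $\hat p^k[z^n]$ with a fixed distribution. Convolution does not reduce entropy, so $\slo(\tilde z)\le\slo(z)$.

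Call a set of steps \emph{rare} if, almost surely for large $n$, it contains at most $c_1(1+R_n)n/K^2$ of the first $n$ steps. Steps with $L_i\ge1$ begin at distinct message positions. The LLN for the message therefore gives the following fact.

\begin{quote}
($*$) Fix a set containing a fraction $\pi$ of the words of some length. At most $(\pi R_n+o(1))n$ of the first $n$ steps have both $L_i\ge1$ and a word of this set beginning at $p_i$.
\end{quote}

{\bf Step 2: Most releasing steps are guarded.}
Start the decoder in state $s$, give it $(\theta,y)$ in the first step, and feed it uniform outputs afterwards. Let $p(s,\theta,y)$ be the probability that it releases at least $K$ bits in its first $K^2$ steps. Let $p(s)$ be the average of this over $\theta$ and uniform $y$. Write $s_i$ for the decoder state at time $i$, and call step $i$ \emph{guarded} if $p(s_i,\theta_i,y_i)\le2^{-\lambda}$.

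We claim that unguarded steps with $L_i\ge1$ are rare. For each $s$, let $w(s)$ be a most likely value of the first $K$ released bits in the experiment defining $p(s)$. Any other value has probability at most $p(s)/2$. There are three cases.
\begin{itemize}
\item Suppose $p(s_i)\le2^{1-\lambda}K^{-3}$. By Markov's inequality over the fresh $\theta_i$, the step is unguarded with conditional probability at most $2qK^{-3}\le K^{-2}$. The LLN applies.
\item Suppose $w(s_i)$ begins at message position $p_i$. The words $w(s)$ form a fraction at most $S2^{-K}\le K^{-2}$ of all $K$-bit words, so ($*$) applies.
\item Suppose neither holds. Condition on the whole message and on the past. With probability at least $(\eta/K^2)\,p(s_i)/2\ge\alpha K^4$, a jam starts at $i$ and a wrong bit is released during it. Each wrong bit is counted for at most $K^2$ values of $i$, and there are at most $\alpha n+o(n)$ wrong bits up to time $n+K^2$. By the LLN, this case occurs at most $n/K^2+o(n)$ times.
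\end{itemize}

{\bf Step 3: Long releases carry few bits.}
We claim that, for large $n$, the steps with $L_i\ge K$ release at most $c_1(1+R_n)n/K$ bits in total. Those in which more than a fraction $1/K$ of the bits are wrong release at most $K\alpha n+o(n)$ bits, and $\alpha\le K^{-9}$.

For the others, fix a length $j\ge K$. Call $u\in\{0,1\}^j$ \emph{popular} if, with probability above $j^{-3}$ over $\theta$, some pair $(s,y)$ makes the decoder release a $j$-bit word within distance $j/K$ of $u$. The number of popular words is at most
\[
j^3Sq\,2^{jh(1/K)}\le j^{-3}2^j .
\]
For $j=K$ this inequality follows from $2^{Kh(1/K)}\le eK$ and $2^K\ge S(\log S)^8$. It persists for $j>K$ because $2^{j(1-h(1/K))}/j^6$ increases there.

Apply ($*$) when the word at the pointer is popular, and the LLN over $\theta_i$ when it is not. At most $j^{-3}(1+R_n)n+o(n)$ steps release $j$ bits with at most $j/K$ errors. Multiplying by $j$ and summing over the finitely many possible $j\ge K$ proves the claim.

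{\bf Step 4: The bonus.}
Mark every $K$th message position, and call a step \emph{marked} if it releases a marked position. A step with $L_i<K$ releases at most one mark, and a longer step at most $2L_i/K$. By Step 3, the number of marked steps lies between $nR_n/K-c_1(1+R_n)n/K^2$ and $nR_n/K$.

Call a marked step \emph{good} if it is guarded and the next marked step comes fewer than $K^2$ steps later. The second requirement fails at most $n/K^2+1$ times. So marked steps that are not good are rare.

Use the $\beta$-reward with $\beta=1/K$. In addition, charge $1$ for every marked step, and pay $\lambda$ for every good step when the next marked step arrives. This is again a machine, with the pointer modulo $K$, a bounded timer and one flag added to the configuration.

Feed this machine uniform outputs. Two consecutive marked steps and the steps between them release at least $K$ bits. So, given the run up to and including a marked step, that step is good with probability at most $2^{-\lambda}$. Its factor $2^{-1+\lambda\mathbf 1\{\text{good}\}}$ thus has conditional mean at most one, and is determined by the time of the next marked step. The product of these factors has mean at most one.

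The additional rewards depend only on the outputs and the $\theta_i$. Given those, the $\beta$-reward contributes a factor of mean at most $2^\ell$. Allowing for one bonus owed by the initial configuration, Lemma~\ref{lem:conv}(b) applies with $\kappa=2^{\ell+\lambda}$.

On $\tilde z$, the average reward is at least
\[
R_n\Big(1-\frac2K\Big)-\alpha\log K-\frac{R_n}{K}+\frac\lambda K\Big(R_n-\frac{c_1(1+R_n)}K\Big)-o(1).
\]
This is increasing in $R_n$, so Lemma~\ref{lem:conv} and Step 1 give
\[
\Big(1+\frac\lambda K\Big)\Big(R-\frac{c_1(1+R)}K\Big)\le\slo(\tilde z)\le\slo(z).
\]
Hence $\lambda\le(\slo(z)/R-1)K+O(1)$. Substituting the definitions of $\lambda$ and $K$ finishes the proof. \hfill\IEEEQED

\subsubsection*{Proof of the lower bound in Theorem~\ref{thm:states}}
Suppose the nonzero symbols of $z$ have upper density at most $\delta^2$. Subadditivity of entropy gives
\[
\liminf\Ch_k(z^n)\ge\log q-h(\delta^2)-\delta^2\log q\ge\log q-\delta
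\]
for small $\delta$. A scheme as in the theorem therefore $\delta^2$-sustains $R=\log q-2\delta\ge1/2$ on the zero sequence, where $\slo/R-1\le4\delta$.

Put $a=\log(1/\alpha)$. If the scheme had at most $2^{a/(8\delta)}$ states, Theorem~\ref{thm:rel}(b) would give $a\le a/2+c\log(a/\delta^3)$. This is false when $a\ge c_0\log(1/\delta)$ and $c_0$ is large. \hfill\IEEEQED

\section{Proof of Achievability}\label{sec:ach}

In this section $c$ denotes constants depending only on $k$ and the alphabets, and $\Z$ is the set of all maps.

\subsection{Some Classes of Schemes}

A \emph{frame scheme} resets everything except the pointer every $T$ steps. Let $L$ and $W$ be the numbers of released bits and wrong bits in a frame. Suppose that, for every noise block $z^T$ and every message,
\begin{equation}\label{eq:frame}
\E L\ge T\big(\gamma\Ch_k(z^T)-\delta\big),\qquad \E[W-\epsilon L]\le T\alpha .
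\end{equation}
At most a fraction $k/T$ of the $k$-blocks straddle two frames. Convexity of $C_k$ and the LLN then give, almost surely,
\begin{equation}\label{eq:long}
R_n\ge\gamma\Ch_k(z^n)-\delta-\frac{\gamma k}{T}\log|\Y|-o(1),\qquad R_n(\epsilon_n-\epsilon)\le\alpha+o(1).
\end{equation}

A \emph{taped} frame scheme may also consult a shared random tape, drawn afresh for each frame, at no cost in states. The next lemma is Ahlswede's elimination argument \cite{Ahl}.

\begin{lemma}\label{lem:seed}
Given $I$ functions of a random tape with values in $[-1,1]$, and any integer $t\ge2\zeta^{-2}\ln(4I)$, there is a list of $t$ tapes over which the average of each function is within $\zeta$ of its mean.
\end{lemma}

\begin{IEEEproof}
Draw the tapes independently. By Hoeffding's inequality and a union bound, the list fails with probability at most $2Ie^{-t\zeta^2/2}\le1/2$.
\end{IEEEproof}

The terminals can draw an index into this list from $\theta$ at the start of each frame. This turns a taped scheme into an FS scheme and multiplies the number of states by $t$.

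\subsection{Universal Scheme Construction}

The basic protocol works in \emph{cycles}. At the start of a cycle the encoder is handed a word of $D$ bits. The word may depend on the past, but not on the unused part of the tape. At the end of the cycle the decoder \emph{delivers} a word of at most $D$ bits.

\begin{lemma}\label{lem:pipe}
Fix $k$, let $N$ be large, and let $1\le\lambda\le N$. Put $D=\lceil Nk\log|\Y|\rceil$ and $T=k(N^5+1)-1$. There is a taped protocol on $T$ steps with the following properties for every $z^T$.
\begin{enumerate}
\item The decoder has at most $2^{cN}$ states. The encoder needs only a copy of the decoder's state and the handed word.
\item Outside a \emph{failure} event of probability at most $2^{-\lambda}N^{-2}$, every delivered word is a prefix of the corresponding handed word.
\item The total delivered length $\Delta$ is at most $cT$, and
\[
\E\big[\Delta\,\mathbf 1\{\text{no failure}\}\big]\ge T\Big(\Ch_k(z^T)-c\,\frac{\lambda+\log N}{N}\Big).
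\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Idle for a uniformly random number of steps in $\{0,\ldots,k-1\}$, and then play $N^5$ \emph{rounds} of $k$ steps. In round $j$ the encoder uses a strategy $a_j\in\A_k$. The output is $b_j=\phi_j(a_j)\in\Y^k$, where the map $\phi_j$ is given by the noise in that round. Averaged over the rounds and the offset, that noise has distribution exactly $\hat p^k[z^T]$. All random choices come from the tape, independently for each round.

{\bf Experts.}
Let $\mathcal G$ be the set of distributions on $\A_k$ whose entries are positive multiples of $N^{-2}$. For every distribution $\pi$, some member of $\mathcal G$ is entrywise at least $(1-1/N)\pi$: round the latter strictly upward and add the remaining mass anywhere.

An \emph{expert} $e$ consists of $Q\in\mathcal G$ and of $\Phi(\cdot|b)\in\mathcal G$ for each $b\in\Y^k$. There are at most $N^c$ experts. Define
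\[
g(a,b)=\frac{\Phi(a|b)}{Q(a)},\qquad J_j(e)=\sum_aQ(a)\log g(a,\phi_j(a)).
\]
Then $|\log g|\le2\log N$, and
\begin{equation}\label{eq:g}
\sum_aQ(a)g(a,b)=1\ \text{ for all }b,\qquad \sum_aQ(a)g(a,\phi_j(a))\le|\Y|^k.
\end{equation}
Round an optimal input distribution for $\hat p^k[z^T]$ to $Q\in\mathcal G$. By concavity, this keeps a fraction $1-1/N$ of the mutual information. Then round the posteriors under $Q$ to $\Phi$, which loses at most $-\log(1-1/N)$. So for some expert, the average of $J_j(e)$ over rounds and offsets is at least $k\Ch_k(z^T)-c/N$.

{\bf Learning.}
Each round is a \emph{probe} with probability $1/N$. In a probe, $a_j$ is uniform and known to both terminals. Put $\hat J_j(e)=N|\A_k|Q(a_j)\log g(a_j,b_j)$ in a probe and $\hat J_j(e)=0$ otherwise. Given the past, this has mean $J_j(e)$. Its magnitude is at most $cN\log N$.

In round $j$, draw an expert $(Q_j,g_j)$ using exponential weights on the earlier $\hat J$. These weights depend only on how many probes have shown each pair $(a,b)$. For $t$ rounds, $I$ experts and rewards in an interval of length $r$, exponential weights with a suitable fixed learning rate has regret at most $r\sqrt{(t/2)\ln I}$ \cite[Theorem 2.2]{CBL}. Here that is at most $cN^4$.

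We will arrange that in every non-probe round $a_j$ has distribution $Q_j$, given the past and the drawn expert. Let $\Gamma$ be the sum of $\log g_j(a_j,b_j)$ over those rounds. The regret bound then gives
\begin{equation}\label{eq:Gamma}
\E\,\Gamma\ge N^5\big(k\Ch_k(z^T)-c/N\big).
\end{equation}
It remains to turn $\Gamma$ into delivered bits. A cycle has two phases. Probes count toward the length of a phase but play no other part in it.

{\bf Matching phase.}
This phase lasts $N$ rounds. Read the handed word as a binary fraction $\Theta\in[0,1)$. Both terminals keep a probability density $f$ on $[0,1)$, initially uniform, with distribution function $F$.

In round $j$, cut the unit circle into half-open arcs of lengths $Q_j(a)$ and draw a uniform shift $U_j$. Label each point $t$ by the strategy $a(t)$ whose arc contains $F(t)+U_j \bmod 1$. The encoder uses $a_j=a(\Theta)$, which has distribution $Q_j$. Both terminals then multiply $f(t)$ by $g_j(a(t),b_j)$. The points labelled $a$ have mass $Q_j(a)$, so $f$ remains a density by \eqref{eq:g}.

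Each round adds at most $|\A_k|$ breakpoints. At the end, $f$ is constant on each of at most $N|\A_k|+1$ half-open intervals. On the one containing $\Theta$ it equals $2^G$, where $G$ is this phase's part of $\Gamma$. That interval therefore has length at most $2^{-l}$, where
\[
l=\min\{D,\max\{0,\lfloor G\rfloor\}\}.
\]
It meets at most two dyadic intervals of length $2^{-l}$. Its index and one further bit thus tell the decoder both $l$ and the first $l$ bits of the handed word. Call this pair the \emph{receipt}. There are at most $cN$ possible receipts.

We have $l\ge G-1-2^{G-D}$. By \eqref{eq:g}, the conditional mean of $2^G$ at the start of the phase is at most $|\Y|^{kN}\le2^D$. So $G-l$ has conditional mean at most $2$.

{\bf Receipt phase.}
This phase consists of \emph{attempts} of at most $N$ rounds. In each round the tape assigns every possible receipt an independent strategy drawn from $Q_j$, and the encoder uses that of the true receipt. The \emph{score} of a receipt is the product, over the current attempt, of $g_j(a,b_j)$ at its assigned strategies $a$.

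As soon as some score reaches $\Lambda=2^\lambda N^8$, the decoder accepts the first such receipt and delivers the word it describes (the empty word if it describes none). A new cycle then begins. If no score reaches $\Lambda$ within $N$ rounds, a new attempt begins.

{\bf Accounting.}
Every attempt directly follows a complete matching phase or a complete unsuccessful attempt. So there are at most $N^4$ attempts, and also at most $N^4$ complete matching phases. In particular $\Delta\le DN^4\le cT$.

Let failure mean that a false receipt is accepted. By \eqref{eq:g}, the score of a false receipt is a nonnegative martingale of mean one. It reaches $\Lambda$ with probability at most $1/\Lambda$. Failure therefore has probability at most $cN^5/\Lambda\le2^{-\lambda}N^{-2}$.

Each attempt contributes at most $\log\Lambda+2\log N$ to $\Gamma$. An unfinished last cycle contributes at most $2N\log N$ through its matching phase. Summing $l$ over the completed cycles gives
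\[
\E\sum l\ge\E\,\Gamma-cN^4(\lambda+\log N).
\]
Outside failure $\Delta=\sum l$, and always $\sum l\le cT$. Together with \eqref{eq:Gamma}, this proves property 3.

The decoder stores a clock and two records, one for the current matching phase and one for the current attempt. A record holds its starting time, the probe counts at that time, and at most $kN$ outputs. Everything else can be recomputed from these and the tape. This proves property 1.
\end{IEEEproof}

To obtain the exact exponent, we spend nearly all the memory on a buffer placed behind a much smaller copy of this protocol.

\begin{lemma}\label{lem:packet}
Fix $k$, $E>0$ and $\epsilon\in[0,1/2)$. For large $B$ there is an FS frame scheme with $2^{B+O(\sqrt B)}$ states that satisfies \eqref{eq:frame} with
\[
\gamma=\frac1{(1+E)(1-h(\epsilon))},\qquad \alpha=O(B2^{-EB}),
\]
where $\delta\to0$ and $T\to\infty$ as $B\to\infty$.
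\end{lemma}

\begin{IEEEproof}
By the standard covering bound, there are $2^B$ words of some length $B'$ whose Hamming balls of radius $\epsilon B'$ cover $\{0,1\}^{B'}$, with $B'/B\to1/(1-h(\epsilon))$. For $\epsilon=0$ take $B'=B$. The window has length $B'$. A \emph{packet} is the $B$-bit index of a word covering the window. Run Lemma~\ref{lem:pipe} with $N=\lceil\sqrt B\rceil$ and $\lambda=1$, and send each packet in two stages.

In the first stage, each cycle is handed the next $D$ bits of the packet, padded with zeros. The decoder collects delivered bits until it has $B$ of them and drops any excess. The encoder knows what was delivered, so it keeps one flag recording whether the buffer is correct.

In the second stage, both terminals read a fresh uniform $D$-bit \emph{challenge} from $\theta$ at the start of each cycle and store it. The cycle is handed the challenge if the buffer is correct, and zeros otherwise. The decoder compares each delivered word with the corresponding prefix of the challenge, until at least $EB$ bits have been compared. If all agree, it releases the covering word indexed by the buffer. Otherwise it releases nothing. Either way a new packet starts. A packet unfinished at the end of the frame is dropped.

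If the buffer is wrong, the words delivered in the second stage are independent of the challenges. For every fixed tape, the buffer is then accepted with probability at most $2^{-EB}$. A correct packet causes at most $\epsilon B'$ wrong bits. Hence $\E[W-\epsilon L]\le TB'2^{-EB}$ for every tape.

Outside failure, every completed packet is accepted and uses at most $(1+E)B+2D$ delivered bits. Thus
\[
L\ge B'\Big(\frac{\Delta}{(1+E)B+2D}-1\Big).
\]
Since $D/B\to0$ and $B'/T\to0$, Lemma~\ref{lem:pipe} gives the bound on $\E L$.

A frame involves only $2^{O(T)}$ pairs of a noise block and a message segment. Apply Lemma~\ref{lem:seed} with $\zeta=1/B$ to the normalized expectations of $L$ given the tape, one for each pair. The tape is replaced by an index of $O(\log B)$ bits. The buffer takes $B$ bits of state, and everything else takes $O(\sqrt B)$.
\end{IEEEproof}

\subsection{Proving Achievability}

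\subsubsection*{Proof of Theorem~\ref{thm:ach}}
Let $\F^m$ be the scheme of Lemma~\ref{lem:packet} with $k=m$ and $E=1/m$. Take $B$ so large that \eqref{eq:long} gives
\[
R_n\ge\frac{\Ch_m(z^n)}{(1+1/m)(1-h(\epsilon))}-\frac1m-o(1),\qquad R_n(\epsilon_n-\epsilon)\le\frac1m+o(1).
\]
The worst-case claim follows from Lemma~\ref{lem:por}. For the best case, use a subsequence along which $\Ch_m(z^n)$ tends to its limit superior. \hfill\IEEEQED

\subsubsection*{Proof of Theorem~\ref{thm:rel}(a)}
Choose $E'>0$ with $E<E'<\slo(z)/R-1$, and choose $k$ with $\liminf\Ch_k(z^n)>(1+E')R$. Changing $z$ on a set of upper density $\eta$ moves $\hat p^k[z^n]$ by at most $k\eta+o(1)$ in total variation. By uniform continuity of $C_k$, the strict inequality survives with a uniform margin when $\eta$ is small.

Use Lemma~\ref{lem:packet} with $\epsilon=0$, exponent $E'$ and $B=\log S-O(\sqrt{\log S})$. By \eqref{eq:long}, for large $S$ the scheme $\eta$-sustains $R$, and its risk is $O(B2^{-E'B})\le S^{-E}$. \hfill\IEEEQED

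\subsubsection*{Proof of the upper bound in Theorem~\ref{thm:states}}
Use Lemma~\ref{lem:pipe} with $\lambda=\log(1/\alpha)$ and $N=\lceil c'\lambda/\delta\rceil$. Hand each cycle the next $D$ message bits, and release whatever is delivered. Then $\E W\le cT2^{-\lambda}N^{-2}$.

Apply Lemma~\ref{lem:seed} with $\zeta=2^{-\lambda}N^{-2}$ to $L/(cT)$ and $W/(cT)$, for all $2^{O(T)}$ pairs of noise and message. The index takes $2\lambda+O(\log N)$ bits, so the scheme has $2^{O(N)}$ states. Its risk is at most $2c\,2^{-\lambda}N^{-2}\le\alpha$.

Its loss in \eqref{eq:long}, with $\gamma=1$, is $O((\lambda+\log N)/N)$. Since $\lambda\ge\log(1/\delta)$, this is at most $\delta$ when the constant $c'$ is large. \hfill\IEEEQED

\section{Deterministic Schemes}\label{sec:det}

This section proves Theorem~\ref{thm:det}.

\subsection{Channels That Are Not Forgeable}

We replace $\F^m$, whose frame length we call $T_0$, by a deterministic scheme with a much longer frame $T$. Implied constants may depend on $m$.

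First give the encoder private randomness. It sends independent uniform inputs until $t=\lceil2|\X|\ln T\rceil$ outputs outside $\Y_0$ have appeared, or the frame ends. Call this time $\tau$. The terminals then run as many complete frames of $\F^m$ as fit.

{\bf The wait costs little.}
Every nonconstant map has some output outside $\Y_0$, and produces one with probability at least $1/|\X|$. So the expected number of nonconstant maps up to time $\tau$ is at most $|\X|t$. A $k$-block of constant maps has capacity zero. Among the $k$-blocks outside the complete frames of $\F^m$, the expected number that contain a nonconstant map is at most $k|\X|t+T_0+k(T/T_0+2)$.

By convexity, \eqref{eq:frame} holds for the long frame. The value of $\delta$ grows by the term $(\gamma k/T_0)\log|\Y|$ already present in \eqref{eq:long}, and by a term that vanishes as $T\to\infty$.

{\bf Removing the common randomness.}
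An output outside $\Y_0$ cannot come from a constant map, so it has probability at most $1-1/|\X|$. Every transcript $y^\tau$ containing $t$ such outputs therefore has probability at most $(1-1/|\X|)^t\le T^{-2}$.

Draw a table that assigns to each such transcript an independent sequence of $\theta$'s, to be used for the rest of the frame. Fix $z^T$. Given the table, each of $\E L/T$ and $\E[W-\epsilon L]/T$ is a weighted sum of bounded functions of separate table entries. The squared weights sum to at most $T^{-2}$. By Hoeffding's inequality, a deviation of $1/m$ from the mean has probability $e^{-\Omega(T^2)}$. There are only $|\Z|^T$ noise blocks, so for large $T$ one table serves them all. Fix that table.

{\bf Removing the private randomness.}
Apply Lemma~\ref{lem:seed} to the same $2|\Z|^T$ expectations, with the encoder's $T$ random inputs as the tape. They change by at most $1/m$ when the inputs are selected by $b=O(\log T)$ fair bits.

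Take these bits from the message. Enlarge the window to $\ell'=\max\{\ell,b\}$ and add two steps before each frame. In each of them the decoder releases $\ell'$ zeros. In the second step the window holds only unseen bits, and the encoder stores $b$ of them. These bits and the rest of the message are independent of each other and of the past. The cost is $O(\log T)$ wrong bits per frame.

The resulting scheme is deterministic and finite-state. Conditionally on the past, each frame satisfies \eqref{eq:frame} with additional losses that vanish as $m\to\infty$. The LLN gives \eqref{eq:long}, and the proof of Theorem~\ref{thm:ach} applies.

\subsection{Forgeable Channels}

Let $f\in\Z$ be nonconstant with $f(\X)\subseteq\Y_0$. Put $z_i=f$ for $i=1$ and for $4^j<i\le2\cdot4^j$. On each remaining stretch $2\cdot4^j<i\le4^{j+1}$, use constant maps that spell the beginning of $uvvv\cdots$. The pair $(u,v)$ is drawn independently for each stretch, from a fixed distribution giving positive mass to all pairs of words over $f(\X)$ with $v$ nonempty.

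The blocks $(f,\ldots,f)$ have frequency at least $1/3-o(1)$. Use independent uniform inputs on two letters that $f$ separates. Revealing whether the noise block is $(f,\ldots,f)$ adds at most one bit of information, so $k\Ch_k(z^n)\ge k/3-1-o(1)$. Hence $\slo(z)\ge1/3$.

Fix a deterministic scheme. View its decoder as a finite graph with edges labelled by $f(\X)$ and weighted by the number of bits released. Let $\mu(s)$ be the largest mean weight of a cycle reachable from $s$. Along the run $\mu$ is nonincreasing, so it settles at some value $\mu^*$, and $\limsup R_n\le\mu^*$. If $\mu^*=0$, then $R_n\to0$.

Suppose $\mu^*>0$. For each state $s$, some pair $(u,v)$ leads from $s$ to a cycle of mean $\mu(s)$ and then around it. Each stretch draws the pair for its starting state with conditional probability bounded away from zero. Almost surely this happens infinitely often.

A late stretch of this kind ending at time $n$ releases $\mu^*n/2-O(1)$ bits. All but $\ell$ of them are fixed guesses of fresh fair bits. By Hoeffding's inequality and the Borel--Cantelli lemma, $\mu^*n/4-o(n)$ of them are wrong. So $\limsup\epsilon_n\ge1/4$.

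There are countably many deterministic schemes. By Fubini's theorem, almost every $z$ so constructed defeats all of them. \hfill\IEEEQED

\section{Summary}\label{sec:sum}

Porosity extends from additive noise to arbitrary sequences of maps. It determines the finite-state capacity at every bit-error rate below $1/2$, and it can be approached universally. Common randomness can be dispensed with exactly when the channel is not forgeable. For additive noise, porosity also determines the reliability exponent $\slo/R-1$ in the number of states.

Two limits of these results should be noted. The exponent $\slo/R-1$ is achievable on every channel, but we have proved it optimal only for additive ones. Also, channels whose behavior depends on past inputs are outside our model. The password example of \cite{LF1} shows that universality cannot extend to all of them.

\appendices

\section{Proof of Lemma~\ref{lem:por}}\label{app:por}

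For $t\ge k$, build a strategy of length $t$ from $\lfloor t/k\rfloor$ independent random strategies of length $k$, each optimal for $\hat p^k[z^n]$. By independence, the total mutual information is at least the sum of the mutual informations of the sub-blocks. Each consecutive $k$-marginal of $\hat p^t[z^n]$ is within $O(t/n)$ of $\hat p^k[z^n]$. Therefore
\[
t\,\Ch_t(z^n)\ge k\lfloor t/k\rfloor\,\Ch_k(z^n)-o(1).
\]
Take either limit in $n$ and then let $t\to\infty$. Since $k$ is arbitrary, both suprema are limits.

On the additive channel, $z^k\mapsto z^k(a)$ is a bijection for each $a$, so $H(Y^k|A)=H(P)$. Uniform inputs make $H(Y^k)=k\log q$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:ghost}}\label{app:ghost}

The choice of a random time scale below is the local repetition argument of \cite{FKT}. Let $J=d^t$, and arrange the epochs as the leaves of a $d$-ary tree of depth $t$. Call the best jump-free trajectory the \emph{reference}, and label each node by the reference's mean earning over its leaves.

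Along a random path from the root, the labels form a martingale in $[0,1]$. Its expected squared increments sum to at most one. Choose a level uniformly from $\{0,\ldots,t-1\}$ and a uniform node on it. The gap between its label and the smallest label of its $d$ children has mean square at most $d/t$, and so has mean at most $\sqrt{d/t}$.

The player chooses such a level and treats each node on it separately. It sets a threshold to $1$, jumps, and plays the $d$ children in order. Whenever its mean earning in a child is below the threshold, it lowers the threshold by $1/g$ and jumps again. This happens for at most $g$ children, since earnings are nonnegative.

Let $v$ be the smallest child label. A jump made with threshold at most $v$ lands on the reference with probability $1/|\Sigma|$, and the threshold then never drops again. The expected number of such jumps is at most $|\Sigma|$, so the final threshold has mean at least $v-|\Sigma|/g$. In all but $g$ children the player's mean earning is at least the final threshold. Its expected loss per epoch against the reference is thus at most
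\[
\frac{|\Sigma|}{g}+\frac gd+\sqrt{\frac dt}.
\]
Choose the integers $g$, then $d$, then $t$ to make this at most $\eta$. \hfill\IEEEQED

\end{document}
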